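\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\tf}{\tilde f}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tL}{\widetilde L}
\newcommand{\tH}{\widetilde H}
\newcommand{\tG}{\widetilde G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[PBW expansions for Kac-Moody algebras]
{Trees and Poincar\'e-Birkhoff-Witt Expansions of the Canonical
Differential Form for All Kac-Moody Algebras}
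\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the canonical $U(\n_-)$-valued differential form in a
Poincar\'e-Birkhoff-Witt basis for every Kac-Moody algebra and every
ordering of its positive roots. The coefficients are explicit sums over
trees lying over the Dynkin diagram. This extends the formulas of
Rim\'anyi, Stevens and Varchenko, which treat the types $A,B,C,D$ with one
ordering each. As an application we prove, for every simple Lie algebra,
the conjecture of Tarasov and Varchenko that the hypergeometric solutions
of the trigonometric KZ equations satisfy the dynamical difference
equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a Kac-Moody algebra and $V$ a tensor
product of highest weight $\g$-modules. For symmetrizable $\g$, Schechtman
and Varchenko \cite{SV} solved the Knizhnik-Zamolodchikov (KZ) equations
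by integrals
\[
I(z)=\int\Phi(t,z)\,\Omega^V(t,z),
\]
where $\Phi$ is a product of powers of linear functions and $\Omega^V$ is
a rational $V$-valued form. The same form gives the Bethe vectors of the
Gaudin model. It is assembled from one $U(\n_-)$-valued form $\Omega$,
called canonical. The definition of $\Omega$ is a sum over all words in
the Chevalley generators. These words are linearly dependent, and many
poles of their coefficients cancel. One therefore wants to know $\Omega$
in a Poincar\'e-Birkhoff-Witt (PBW) basis.

Matsuo \cite{M} wrote solutions for $sl_N$ in such a basis, and Markov and
Varchenko \cite{MV} rewrote them for $N-1$ special orderings of the roots.
Rim\'anyi, Stevens and Varchenko \cite{RSV} showed that all PBW
coefficients of $\Omega$ are products of `atoms' $\eta_\beta$ labelled by
the positive roots. They computed the atoms in the types $A,B,C,D$, case
by case and for one ordering in each type. An elliptic version appears in
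\cite{FRV}. In the language of shuffle algebras, Leclerc \cite{Le}
expanded dual root vectors of finite type in words, for Lyndon orderings.
The atoms of \cite{RSV} are described by diagrams modelled on the Dynkin
diagram, and it is suggested there that this should persist for Kac-Moody
algebras.

In this paper we compute the atoms for every Kac-Moody algebra,
symmetrizable or not, every root, real or imaginary, and every ordering of
the roots, convex or not (Theorem \ref{main}). Each atom is a sum over
trees which map to the Dynkin diagram, and no term has a pole at $t_a=t_b$
unless $t_a$ and $t_b$ belong to adjacent nodes. Under a convexity
condition, which holds for all convex orderings in finite type, each tree
contributes a single product (Theorem \ref{convex}). In these theorems the
PBW monomials are symmetrized inside each root space. This makes no
difference in finite and affine types, where the root spaces are abelian.
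For an arbitrary ordered basis of root vectors we give a triangular
recursion instead of a closed formula; it produces diagrams of the same
kind (Theorem \ref{ordered}).

For simple Lie algebras and suitable orderings the sum over trees can be
evaluated (Theorem \ref{simple}). For instance, in the types $A,D,E$ all
atoms become
\[
\pm\frac1{t_p}\prod_{a<b}(t_a-t_b)^{(\alpha_a,\alpha_b)},
\]
except that of the highest root of $E_8$, which has a separate formula.

Tarasov and Varchenko \cite{TV} attached a system of dynamical difference
equations to every simple Lie algebra. They conjectured that it is
satisfied by the hypergeometric solutions of the trigonometric KZ
equations. For $sl_N$ this follows from \cite{MV} and \cite{RSV}; we know
of no proof in the other types. We prove it in all types (Theorem
\ref{dynamical}).

Several tools are borrowed. The pairing of Section \ref{pairing} is the
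configuration pairing of Sinha and Walter \cite{SW,W}, with parameters
added. Lemma \ref{omega} is a form of Greene's identity \cite{G} for
forests. The formulas for the action of the generators $e_i$ go back to
\cite{SV}; see also \cite{Lo}. Our admissible trees form a
no-broken-circuit basis, cf.\ \cite{Sz}. The twisted forms of Section
\ref{dyn} are trigonometric analogues of the theta representation of
\cite{FRV}, and obtaining a difference operator by crossing walls is in
the spirit of \cite{OS}.

\section{Coloured sets, trees and other conventions}

\subsection{Coloured sets and the star multiplication}
Let $\g$ have Cartan matrix $(A_{ij})_{i,j=1}^r$, simple roots $\alpha_i$
and generators $e_i,f_i,h_i$, with $[h_i,f_j]=-A_{ij}f_j$, see \cite{K}.
Put $Q_+=\sum\ZZ_{\ge0}\alpha_i$ and $\n_\beta=\g_{-\beta}$ for
$0\ne\beta\in Q_+$. We write $\gamma\le\beta$ if $\beta-\gamma\in Q_+$.

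A \emph{coloured set} is a finite set $S$ with a map $a\mapsto i(a)$ to
$\{1,\dots,r\}$. Each $a\in S$ carries a variable $t_a$. We abbreviate
$f_a=f_{i(a)}$ and $\alpha_a=\alpha_{i(a)}$. The \emph{weight} of
$B\subset S$ is $\alpha_B=\sum_{a\in B}\alpha_a$. Scalars are extended to
rational functions without mention.

A \emph{family} $X$ assigns an element $X_B$ of an enveloping algebra to
each $B\subset S$. Families are multiplied by the rule
\[
(X*Y)_B=\sum_{B=C\sqcup D}X_CY_D .
\]
A \emph{symmetric function of weight $\beta$} is a scalar family $\eta(B)$
supported on the sets of weight $\beta$ and compatible with
colour-preserving bijections. On such functions $*$ is the star
multiplication of \cite{RSV}.

A family is \emph{group-like} if $X_\emptyset=1$ and
$\Delta X_B=\sum_{B=C\sqcup D}X_C\otimes X_D$ for the standard coproduct
$\Delta$. This is the usual notion for $\sum_BX_B\prod_{a\in B}\epsilon_a$,
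where the $\epsilon_a$ are commuting scalars with $\epsilon_a^2=0$. So the
group-like families form a group, and they are the exponentials of the
Lie-valued families vanishing on $\emptyset$.

\subsection{Words}
Let $\tf_a$, $a\in S$, generate a free associative algebra, and let $\pi$
be the homomorphism $\tf_a\mapsto f_a$. For an ordering
$w=(a_1,\dots,a_k)$ of $B$ put
\[
\tf_w=\tf_{a_k}\cdots\tf_{a_1},\qquad
[\tf_w]=[\tf_{a_k},[\dots,[\tf_{a_2},\tf_{a_1}]\dots]].
\]
Let $\Lie(B)$ be the space of Lie (equivalently, primitive) elements in
the span of these words. For fixed $p\in B$, the brackets $[\tf_w]$ with
$a_1=p$ form a basis of $\Lie(B)$. The only word of such a bracket that
ends in $\tf_p$ is $\tf_w$. Dropping a tilde will always mean applying
$\pi$.

\subsection{The pairing with trees}\label{pairing}
Let $T$ be a forest on the vertex set $S$, with oriented edges. For an
edge $e=(b\to a)$, with tail $b$ and head $a$, put
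\[
x_e=\frac{t_a}{t_a-t_b},\qquad\text{and let}\qquad
\omega_T=\prod_{(b\to a)\in T}\frac1{t_a-t_b}.
\]
Reversing $e$ replaces $x_e$ by $1-x_e$. Given a word, let $\chi_e=1$ if
$\tf_a$ stands to the left of $\tf_b$, and $\chi_e=0$ otherwise. For
scalars $y=(y_e)$ define a linear functional by
\[
\la T,\tf_w\ra_y=\prod_{e\in T}(\chi_e-y_e).
\]
We omit $y$ when it is zero. If $T$ is a directed path, then $\la T,X\ra$
is the coefficient of one word in $X$. So the pairings with trees
determine $X$.

\begin{lemma}\label{pair}
Let $X\in\Lie(S)$. If $T$ is disconnected, then $\la T,X\ra_y=0$. If $T$
is a tree, then $\la T,X\ra_y$ is independent of $y$ and changes sign when
an edge is reversed. If $S=B_1\sqcup\dots\sqcup B_s$ and
$X_l\in\Lie(B_l)$, then
\begin{equation}\label{blocks}
\la T,X_1\cdots X_s\ra_y=\prod_l\la T|_{B_l},X_l\ra
\prod_{e\ \mathrm{cut}}(\chi_e-y_e).
\end{equation}
Here an edge is cut if it joins different blocks, and then $\chi_e=1$
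exactly when the block of its head has the smaller index.
\end{lemma}

\begin{proof}
If $T=T'\sqcup T''$, then $\la T,\cdot\ra$ is
$\la T',\cdot\ra\otimes\la T'',\cdot\ra$ composed with a component of
$\Delta$, so it kills primitive elements. Expanding in $y$ gives
$\la T,\cdot\ra$ plus pairings with forests having fewer edges. This
proves the vanishing and the independence of $y$. Reversal replaces
$\chi_e$ by $-(\chi_e-1)$, which gives the sign. Finally, $\chi_e$ for a
cut edge is the same on all words of $X_1\cdots X_s$, whence
\eqref{blocks}.
\end{proof}

\section{The canonical differential form and its Lie part}

For $w=(a_1,\dots,a_k)$ let
\[
\phi_w(z)=\frac1{(t_{a_1}-z)(t_{a_2}-t_{a_1})\cdots(t_{a_k}-t_{a_{k-1}})},
\qquad \tO_B(z)=\sum_w\phi_w(z)\tf_w,
\]
where $w$ runs over the orderings of $B$. Put $\tO=\tO(0)$. The canonical
differential form of \cite{SV,RSV} is $\Omega_S\bigwedge_a dt_a$; we omit
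the volume form. The functions $\phi_w(z)$ are linearly independent over
$\CC$, as one sees from the successive residues at $t_{a_1}=z$,
$t_{a_2}=z$, and so on.

Inserting a new element $a$ between consecutive elements $b,b'$ of $w$
multiplies $\phi_w$ by $1/(t_a-t_b)-1/(t_a-t_{b'})$. The second term is
absent if $b$ is last. By telescoping,
\begin{equation}\label{insert}
\sum_{w'}\phi_{w'}(z)=\frac{\phi_w(z)}{t_a-t_b},
\end{equation}
where $w'$ runs over the insertions of $a$ anywhere later than $b$. The
sum over all insertions is $\phi_w(z)/(t_a-z)$.

\begin{lemma}\label{omega}
For every oriented forest $T$ on $S$,
\[
\la T,\tO_S\ra_y=\prod_{a\in S}\frac1{t_a}\ \prod_{e\in T}(x_e-y_e).
\]
The family $\tO$ is group-like.
\end{lemma}

\begin{proof}
Remove an isolated vertex or a leaf $a$ and use induction. By
\eqref{insert}, all insertions of $a$ contribute the factor $1/t_a$, those
later than $b$ contribute $x_{b\to a}/t_a$, and hence those earlier than
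$b$ contribute $x_{a\to b}/t_a$. This proves the formula. For $y=0$ and a
union of two directed paths, it says that the coefficient of
$\tf_w\otimes\tf_{w'}$ in $\Delta\tO_S$ is $\phi_w(0)\phi_{w'}(0)$.
\end{proof}

Fix $p\in S$ and define the \emph{Lie part} of the canonical form by
\begin{equation}\label{lie}
\tL_S=\sum_{w:\ a_1=p}\phi_{(a_2,\dots,a_k)}(t_p)\,[\tf_w].
\end{equation}

\begin{lemma}\label{L}
\begin{enumerate}
\item[(a)] $\la T,\tL_S\ra=\omega_T$ for every oriented tree $T$ on $S$.
In particular $\tL_S$ does not depend on $p$.
\item[(b)] Let $\ell$ be a $\CC$-linear map on $\Lie(S)$, and suppose that
$\ell(\tL_S)=\sum_T\omega_Tv_T$, a sum over trees with constant vectors
$v_T$. Then $\ell(X)=\sum_T\la T,X\ra v_T$ for all $X\in\Lie(S)$.
\item[(c)] For distinct $a,b\in S$,
\[
(t_a-t_b)\tL_S=\sum_{S=B\sqcup C,\ a\in B,\ b\in C}[\tL_B,\tL_C].
\]
\item[(d)] If $|S|>1$, then
\[
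[e_i,L_S]=\sum_{a:\ i(a)=i}\ \sum_{b\ne a}
\frac{-A_{i,i(b)}}{t_a-t_b}\,L_{S\setminus a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both sides change sign when an edge is reversed, so we may orient $T$
away from $p$. Only words ending in $\tf_p$ contribute. The pairing is
therefore the sum of the coefficients in \eqref{lie} over the orderings in
which each head is later than its tail. Remove the leaves one at a time
using \eqref{insert}.

(b) By (a), the difference of the two maps kills $\tL_S$. The coefficients
in \eqref{lie} are linearly independent, so it kills a basis of $\Lie(S)$.

(c) Pair with a tree $T$ in which the path from $b$ to $a$ is directed
towards $a$. By Lemma \ref{pair}, a term on the right survives only if $B$
and $C$ are the components left after deleting an edge $b'\to a'$ of this
path. It then contributes $(t_{a'}-t_{b'})\omega_T$. These terms add up to
$(t_a-t_b)\omega_T$.

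(d) As $\ad e_i$ is a derivation, we must substitute $h_i$ for $\tf_a$ in
$\tL_S$, for each $a$ of colour $i$ in turn. For a given $a$ take $p\ne a$
in \eqref{lie}. Then $h_i$ acts on the bracket inside it by
$-\sum_bA_{i,i(b)}$, the sum being over all $b$ earlier than $a$. Apply
\eqref{insert}.
\end{proof}

\section{PBW expansions for Kac-Moody algebras}

\subsection{The atoms}
Suppose the nonempty subsets of $S$ are totally preordered, that is,
ordered with ties allowed. For a partition $P$ of a subset, $\Av_P$
denotes the average over all nondecreasing listings $(B_1,\dots,B_s)$ of
its blocks.

\begin{lemma}\label{factor}
There are unique $\tH_B\in\Lie(B)$ such that, for all nonempty $B\subset S$,
\begin{equation}\label{fac}
\tO_B=\sum_{P\ \text{partition of}\ B}\Av_P\ \tH_{B_1}\cdots\tH_{B_s}.
\end{equation}
\end{lemma}

\begin{proof}
The equation defines $\tH_B$ recursively. Suppose $\tH_C$ is a Lie element
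for all $C\subsetneq B$. For each class of tied sets, exponentiate the
family formed by these $\tH_C$, and let $Z$ be the ordered product of the
exponentials. Both $Z$ and $\tO$ are group-like, and they agree on the
proper subsets of $B$. Hence $\tH_B=\tO_B-Z_B$ is primitive.
\end{proof}

Now fix any total ordering $\prec$ of the positive roots. Extend it
arbitrarily to $Q_+\setminus0$, and compare subsets by their weights.
Choose a basis $F_{\beta,1},F_{\beta,2},\dots$ of each $\n_\beta$, and for
$\alpha_B=\beta$ write
\[
H_B=\sum_l\eta_{\beta,l}(B)F_{\beta,l}.
\]
By uniqueness the $\eta_{\beta,l}$ are symmetric functions. They are the
\emph{atoms}. The image of \eqref{fac} under $\pi$ is
\begin{equation}\label{pbw}
\Omega=\prod_\beta^{\prec}\exp\Big(\sum_l\eta_{\beta,l}F_{\beta,l}\Big)
=\sum_d\Big(\prod_{\beta,l}
\frac{\eta_{\beta,l}^{\,d_{\beta,l}}}{d_{\beta,l}!}\Big)F^d .
\end{equation}
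Here functions are multiplied by $*$, and $F^d$ is the ordered product
over $\beta$ of the symmetrizations of $\prod_lF_{\beta,l}^{d_{\beta,l}}$.
The $F^d$ form a PBW basis, and in finite type \eqref{pbw} is the product
formula of \cite{RSV}. It remains to compute $H_S$ when $\beta=\alpha_S$
is a root.

\subsection{Arbitrary orderings}
Let $T$ be an oriented tree on $S$. We call a subset of $S$ a subtree if
$T$ restricts to a tree on it. For a partition $P$ of a subtree $B$ into
at least two subtrees put
\[
\mu(B,P)=-\Av_P\prod_{e\in T|_B,\ e\ \mathrm{cut}}(\chi_e-x_e),
\]
with $\chi_e$ as in \eqref{blocks}. A \emph{nesting} $\mathcal N$ is a set
of subtrees, containing $S$ and all singletons, any two of which are
nested or disjoint. For $B\in\mathcal N$ with $|B|>1$, the maximal members
of $\mathcal N$ properly contained in $B$ form a partition
$P_{\mathcal N}(B)$. Define
\begin{equation}\label{hT}
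h_T=\prod_{a\in S}\frac1{t_a}\ \sum_{\mathcal N}\
\prod_{B\in\mathcal N,\ |B|>1}\mu\big(B,P_{\mathcal N}(B)\big).
\end{equation}
In each term every edge $e$ is cut exactly once, and contributes $-x_e$ or
$1-x_e$. So $h_T$ has only simple poles, at $t_a=0$ and along the edges of
$T$.

Let $\Gamma_S$ be the graph on $S$ which joins $a$ and $b$ when their
colours are adjacent in the Dynkin diagram. Orient and number its edges in
any way. We define \emph{admissible} trees on subsets $B$, and their
commutators $f_T$, recursively. A single vertex $a$ is admissible, with
$f_T=f_a$. If $|B|>1$, let $b\to a$ be the first edge of $\Gamma_S$ inside
$B$. An admissible tree on $B$ consists of this edge and two admissible
trees $T'\ni a$, $T''\ni b$ whose vertex sets partition $B$, and
$f_T=[f_{T'},f_{T''}]$. If there is no edge inside $B$, there is no such
tree.

For a sequence of colours $J=(j_1,\dots,j_k)$ of weight $\beta$, define
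$\ell_J\in\n_\beta^*$ by
\[
(\ad e_{j_2})\cdots(\ad e_{j_k})\,x=\ell_J(x)f_{j_1}.
\]
These functionals span $\n_\beta^*$, because no nonzero element of $\n_-$
commutes with all the $e_i$ \cite[Lemma 1.5]{K}.

\begin{theorem}\label{main}
Let $\g$ be any Kac-Moody algebra, $\prec$ any ordering of its positive
roots, and $S$ a coloured set whose weight is a root $\beta$.
\begin{enumerate}
\item[(a)] If $\ell$ is a linear map on $\n_\beta$ and
$\ell(L_S)=\sum_T\omega_Tv_T$ with constant $v_T$, then
$\ell(H_S)=\sum_Th_Tv_T$.
\item[(b)] Summing over the admissible trees on $S$, we have
\[
H_S=\sum_Th_T\,f_T .
\]
\item[(c)] For every $J$ of weight $\beta$,
\[
\ell_J(H_S)=\sum_w\sum_m h_{T(w,m)}\prod_{l=2}^k(-A_{j_l,j_{m(l)}}).
\]
Here $w=(a_1,\dots,a_k)$ runs over the orderings of $S$ with colours $J$,
$m$ runs over the functions on $\{2,\dots,k\}$ with $1\le m(l)<l$, and
$T(w,m)$ has the edges $a_{m(l)}\to a_l$.
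\end{enumerate}
\end{theorem}

Formula (b) uses only trees lying over the Dynkin diagram. Formula (c) also
uses edges between equal colours, but it needs no structure constants. It
gives the atoms directly from the Cartan matrix when $(F_{\beta,l})$ is
dual to a basis chosen among the $\ell_J$.

\begin{example}
Let $\g=sl_4$ and $F_\beta=[f_3,[f_2,f_1]]$. The only tree is
$1\to2\to3$, and it has three nestings. Put $x=x_{1\to2}$ and
$y=x_{2\to3}$. For the ordering used in \cite{RSV} we get
$t_1t_2t_3\eta_\beta=-xy+xy+xy$, that is,
$\eta_\beta=1/(t_1(t_2-t_1)(t_3-t_2))$. For a non-convex ordering with
$\alpha_2+\alpha_3\prec\alpha_1\prec\alpha_2\prec\alpha_3\prec
\alpha_1+\alpha_2$ we get
\[
t_1t_2t_3\,\eta_\beta=-xy+x(y-1)+y(x-1)=xy-x-y .
\]
\end{example}

\subsection{Convex orderings}
For $\theta:S\to\RR$ write $\theta(B)=\sum_{a\in B}\theta(a)$. Call
$\theta$ \emph{balanced} if $S$ is the only nonempty subset with
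$\theta(B)=0$. Deleting an edge $e$ of a tree $T$ then leaves one positive
and one negative component. Let $e^+$ be the end of $e$ in the positive
one, and put
\[
h_T^\theta=\omega_T\,\frac{\prod_{e\in T}t_{e^+}}{\prod_{a\in S}t_a}.
\]
A balanced $\theta$ is \emph{adapted} to $\prec$ if $\alpha_B\prec\alpha_C$
for all disjoint $B,C$ such that $\theta(B)<0<\theta(C)$ and
$[\n_{\alpha_B},\n_{\alpha_C}]\ne0$.

\begin{theorem}\label{convex}
If $\theta$ is adapted to $\prec$, then Theorem \ref{main} holds with
$h_T^\theta$ in place of $h_T$.
\end{theorem}

Adapted functions come from separating hyperplanes. Say that $\prec$ is
\emph{convex at $\beta$} if there is a linear function $\vartheta$ such
that, on the positive roots $\gamma\le\beta$, it vanishes exactly at the
multiples of $\beta$ and its sign is nondecreasing along $\prec$. Suppose
also that the root spaces $\n_{s\beta}$, $0<s<1$, span an abelian
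subalgebra. This is automatic if $\beta$ is real or indivisible, or if $\g$
is affine. Then every sufficiently small balanced perturbation of
$a\mapsto\vartheta(\alpha_a)$ is adapted.

An ordering by the ratio of a generic linear function to the height is
convex at every root. So is every convex ordering of a finite root system.
Indeed, by \cite{P} it has the form $\beta_l=u_l\alpha_{i_l}$, where
$u_l=s_{i_1}\cdots s_{i_{l-1}}$ and $(i_1,i_2,\dots)$ is a reduced word
for the longest element. For $\beta=\beta_l$, let $\vartheta(\gamma)$ be
the sum of the coefficients of the $\alpha_j$, $j\ne i_l$, in
$u_l^{-1}\gamma$.

\begin{example}
Let $\g=\widehat{sl}_2$, with the roots ordered by slope and
$\alpha_1\prec\alpha_2$. Take the imaginary root
$\beta=2\alpha_1+2\alpha_2$, with variables $t_1,t_2$ of colour 1 and
$s_1,s_2$ of colour 2, and $F_\beta=[f_2,[f_1,[f_2,f_1]]]$. Formula
\eqref{lie} gives a sum of two trees,
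\[
L_S=\frac{(t_1-s_1)+(t_2-s_2)}{\prod_{i,j}(s_j-t_i)}\,F_\beta .
\]
Take $\theta$ near $-1$ on the $t_i$, near $1$ on the $s_j$, and positive
on $\{t_1,s_2\}$. Then
\[
\eta_\beta=\frac{(t_1-s_1)s_2+(t_2-s_2)t_1}{t_1t_2\prod_{i,j}(s_j-t_i)}
=\frac{t_1t_2-s_1s_2}{t_1t_2\prod_{i,j}(s_j-t_i)} .
\]
\end{example}

\subsection{Ordered bases of root vectors}
Let $(F_l)$ be any totally ordered basis of $\n_-$ consisting of root
vectors. The argument of Lemma \ref{factor} gives unique symmetric
functions $\eta_l$ with $\Omega=\prod_l\exp(\eta_lF_l)$. They are the
atoms for the basis of ordered monomials in the $F_l$.

\begin{theorem}\label{ordered}
For every coloured set $S$ and $p\in S$,
\begin{equation}\label{rec}
\sum_l\eta_l(S)F_l=\frac{L_S}{t_p}-\sum_l\sum_{p\in B\subsetneq S}\eta_l(B)
\Big(\prod_{m<l}\exp(\eta_m\ad F_m)\Big)_{S\setminus B}F_l .
\end{equation}
Consequently each $\eta_l(S)$ is a linear combination of products
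$\prod_j\omega_{T_j}/t_{p_j}$, where the $T_j$ are admissible trees
partitioning $S$ and $p_j\in T_j$.
\end{theorem}

These products are rooted tree diagrams in the sense of \cite{RSV}. The
recursion is an instance of the Wei-Norman equations \cite{WN}.

\subsection{The proofs of Theorems \ref{main}, \ref{convex} and
\ref{ordered}}

\begin{lemma}\label{key}
Consider any total preorder in Lemma \ref{factor} and any oriented tree
$T$ on $S$.
\begin{enumerate}
\item[(a)] $\la T,\tH_S\ra$ is given by \eqref{hT}.
\item[(b)] If $\theta$ is balanced and every subset with $\theta<0$
strictly precedes every subset with $\theta>0$, then
$\la T,\tH_S\ra=h_T^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\la T,\cdot\ra_y$ to \eqref{fac}. Lemmas \ref{pair} and \ref{omega}
give
\begin{equation}\label{master}
\frac{\prod_e(x_e-y_e)}{\prod_at_a}=\la T,\tH_S\ra+
\sum_P\ \prod_{B\in P}\la T|_B,\tH_B\ra\
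\Av_P\prod_{e\ \mathrm{cut}}(\chi_e-y_e),
\end{equation}
where $P$ runs over the partitions of $S$ into at least two subtrees. We
are free to choose $y$.

(a) Take $y=x$. For $|S|>1$ the left side vanishes, so
\[
\la T,\tH_S\ra=\sum_P\mu(S,P)\prod_{B\in P}\la T|_B,\tH_B\ra .
\]
The same holds for each subtree. Iterating down to
$\tH_{\{a\}}=\tf_a/t_a$ gives \eqref{hT}.

(b) Take $y_e=0$ if $e^+$ is the head of $e$, and $y_e=1$ otherwise. The
left side of \eqref{master} becomes $h_T^\theta$. We show that each
listing $(B_1,\dots,B_s)$ with $s\ge2$ contributes zero. Some block is
negative, so $\theta(B_1)<0$. Hence some component of
$T|_{S\setminus B_1}$ is positive. It is joined to the subtree $B_1$ by a
single edge $e$, and it contains $e^+$. If $e^+$ is the head, then the
tail is in the first block and $\chi_e=0$. Otherwise the head is in the
first block and $\chi_e=1$. In both cases $\chi_e-y_e=0$.
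\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemma \ref{L}(b), applied to $\ell\circ\pi$ and
$X=\tH_S$, and Lemma \ref{key}(a).

If $|B|>1$ and there is no edge of $\Gamma_S$ inside $B$, then the $f_a$,
$a\in B$, commute and $L_B=0$. Otherwise apply Lemma \ref{L}(c) to the
first edge inside $B$. By induction,
\begin{equation}\label{adm}
L_S=\sum_{T\ \mathrm{admissible}}\omega_Tf_T .
\end{equation}
Now (a) gives (b). Applying Lemma \ref{L}(d) $k-1$ times gives
\[
\ell_J(L_S)=\sum_w\prod_{l=2}^k\sum_{m<l}
\frac{-A_{j_l,j_m}}{t_{a_l}-t_{a_m}} .
\]
Expanding the product and using (a) gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Define a second preorder by putting the subsets with $\theta<0$ before all
others and comparing by weight inside each of the two groups. Take a
nondecreasing listing of a partition for the first preorder. Move its
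negative blocks to the front, keeping the order within both groups. This
maps onto the nondecreasing listings for the second preorder, with fibres
of equal size. A negative block $B$ passes a positive block $C$ only if
$\alpha_C\preceq\alpha_B$, and then $H_B$ and $H_C$ commute because
$\theta$ is adapted. So the $H_B$ satisfy the image of \eqref{fac} for the
second preorder too. That equation determines them recursively, hence both
preorders give the same $H_S$. Now repeat the previous proof with Lemma
\ref{key}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordered}]
Use the preorder with two classes, the sets containing $p$ coming first.
For $B\ni p$, apply Lemma \ref{key}(b) to $B$, with $\theta(p)=1-|B|$ and
$\theta=1$ elsewhere. We get $\la T,\tH_B\ra=\omega_T/t_p$, so
$\tH_B=\tL_B/t_p$. Thus \eqref{fac} gives
\[
\Omega_R=\sum_{p\in B\subset R}\frac{L_B}{t_p}\,\Omega_{R\setminus B}
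\qquad(p\in R\subset S).
\]
For a family $X$ define a family on $S\setminus p$ by
$(\partial X)_C=X_{C\cup p}$. The last equation says that
$\partial\Omega*\Omega^{-1}=\partial L/t_p$. On the other hand $\partial$
satisfies the Leibniz rule, so
\[
\partial\Omega*\Omega^{-1}=
\sum_l\partial\eta_l*\prod_{m<l}\exp(\eta_m\ad F_m)\,F_l .
\]
Evaluating on $S\setminus p$ gives \eqref{rec}. The last assertion follows
from \eqref{adm} by induction on $|S|$.
\end{proof}

\section{The atoms for the simple Lie algebras $A$--$G$}

Let $\g$ be simply laced, with $(\alpha_i,\alpha_i)=2$. Orient its Dynkin
diagram. Let $\varepsilon$ be the bimultiplicative sign on the root
lattice with $\varepsilon(\alpha_i,\alpha_j)=-1$ exactly when $i=j$ or
$i\to j$. There are root vectors with $F_{\alpha_i}=f_i$ and
$[F_\gamma,F_\delta]=\varepsilon(\gamma,\delta)F_{\gamma+\delta}$ whenever
$\gamma+\delta$ is a root \cite[\S7.8]{K}. Put
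\[
\Pi_S=\prod_{\{a,b\}\subset S}\varepsilon(\alpha_a,\alpha_b)\,
(t_a-t_b)^{(\alpha_a,\alpha_b)} .
\]
Each factor is symmetric in $a,b$, since
$\varepsilon(\gamma,\delta)\varepsilon(\delta,\gamma)=(-1)^{(\gamma,\delta)}$.
This is the correlation function of the vertex operators of Frenkel and
Kac \cite{FK}.

The algebras $B_r,C_r,F_4,G_2$ are the fixed subalgebras of diagram
automorphisms of $D_{r+1}$, $A_{2r-1}$, $E_6$, $D_4$, each $f_i$ being the
sum of the generators in an orbit \cite[\S7.9]{K}. For a positive root
$\beta$ choose a root $\hat\beta$ of the larger algebra such that
$F_{\hat\beta}$ occurs in $F_\beta$, and scale $F_\beta$ so that it occurs
with coefficient 1. For $\alpha_S=\beta$ put $\Pi_S=\sum\Pi_{\hat S}$,
where $\hat S$ runs over the lifts of the colouring that have weight
$\hat\beta$.

Number the nodes so that, for each $i$, the root $\alpha_i$ has
coefficient 1 in the highest root of its component of the subdiagram
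$\{i,\dots,r\}$. This is possible except for $i=1$ in the types
$G_2,F_4,E_8$. There we let $\alpha_1$ be the simple root not orthogonal
to the highest root $\beta_{\max}$. Its coefficient in a root $\gamma$ is
$(\gamma,\beta_{\max}^\vee)$, which is 2 for $\gamma=\beta_{\max}$ and at
most 1 otherwise. Choose any ordering such that $\gamma\prec\delta$
whenever the least node in the support of $\gamma$ is smaller than that of
$\delta$.

\begin{theorem}\label{simple}
Let $\g$ be simple and let $\beta=\alpha_S$ be a root. Then
$L_S=\Pi_SF_\beta$. Unless $\beta$ is the highest root of $G_2$, $F_4$ or
$E_8$, the set $S$ has a unique element $p$ of least colour, and
\[
\eta_\beta=\Pi_S/t_p .
\]
For these three roots $S$ has two elements $p,q$ of colour $1$, and
\[
\eta_\beta=\frac12\Big(\frac1{t_p}+\frac1{t_q}\Big)\Pi_S
-\frac12\sum_{\gamma\prec\delta,\ \gamma+\delta=\beta}
N_{\gamma\delta}\ \eta_\gamma*\eta_\delta,
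\qquad\text{where }[F_\gamma,F_\delta]=N_{\gamma\delta}F_\beta .
\]
\end{theorem}

\begin{example}
In $G_2$ the root $\alpha_1$ is long. Write $t$ and $s$ for variables of
colours 1 and 2. For $F_\beta=(\ad f_2)^kf_1/k!$, $0\le k\le3$, the atom
is $k!/(t\prod_{j=1}^k(s_j-t))$. For $\beta=2\alpha_1+3\alpha_2$ we have
$\Pi_S=\pm6(t_1-t_2)^2/\prod_{i,j}(s_j-t_i)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $\g$ be simply laced. We prove $L_S=\Pi_SF_\beta$ by induction on
$|S|$, allowing the $\alpha_a$ to be any positive roots with sum $\beta$
and substituting $F_{\alpha_a}$ for $\tf_a$. The case $|S|=1$ is trivial.
Both sides have at most simple poles, on the hyperplanes $t_a=t_b$. By
\eqref{lie} with $p=b$, the residue of $L_S$ there is $L_{S\setminus a}$
with $F_{\alpha_b}$ replaced by $[F_{\alpha_a},F_{\alpha_b}]$. If
$(\alpha_a,\alpha_b)\ge0$, neither side has a pole. If
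$(\alpha_a,\alpha_b)=-1$, the residues agree by induction and the
bimultiplicativity of $\varepsilon$. So the difference is a polynomial.
Since $\sum_{\{a,b\}}(\alpha_a,\alpha_b)=1-|S|$, it is homogeneous of
degree $1-|S|<0$, hence zero. In the other types multilinearity gives
$L_S=\sum L_{\hat S}$ over all lifts, and we compare the coefficients of
$F_{\hat\beta}$.

Now use \eqref{rec}. Suppose $p$ is the only element of least colour. A
root preceding $\alpha_B$, where $p\in B$, involves a colour at most
$i(p)$. No such colour occurs in $S\setminus B$, so the sum on the right
of \eqref{rec} vanishes.

For the three highest roots, a proper subset $B\ni p$ whose weight is a
root does not contain $q$. All roots preceding $\alpha_B$ involve the
colour 1, which occurs once in $C=S\setminus B$. Hence only one factor
$\ad F_m$ can occur, and
\[
H_S=\frac{L_S}{t_p}-\sum_{p\in B,\ \alpha_C\prec\alpha_B}[H_C,H_B].
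\]
Average this with the same equation for $q$.
\end{proof}

\section{The representation-valued form and the dynamical equations}
\label{dyn}

\subsection{The statement}
Let $\g$ be simple, and identify $\h$ with $\h^*$ by an invariant form.
Let $\rho$ be half the sum of the positive roots. Choose
$E_\beta\in\g_\beta$ with $(E_\beta,F_\beta)=2/(\beta,\beta)$. Let
$V=V_1\otimes\dots\otimes V_n$, where $V_j$ has highest weight $\Lambda_j$
and generating vector $v_j$. Fix $\kappa\ne0$, distinct nonzero
$z_1,\dots,z_n$ and a coloured set $S$. Put $\nu=\sum\Lambda_j-\alpha_S$.
For $R\subset S$ and $\lambda\in\h$ define
\[
W_R=\sum_{R=R_1\sqcup\dots\sqcup R_n}
\Omega_{R_1}(z_1)v_1\otimes\dots\otimes\Omega_{R_n}(z_n)v_n,
\]
\begin{multline*}
\Phi(\lambda)=\prod_{i<j}(z_i-z_j)^{(\Lambda_i,\Lambda_j)/\kappa}
\prod_{a,j}(t_a-z_j)^{-(\alpha_a,\Lambda_j)/\kappa}
\prod_{a<b}(t_a-t_b)^{(\alpha_a,\alpha_b)/\kappa}\\
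\times\prod_at_a^{-(\alpha_a,\lambda-\rho-\nu/2)/\kappa}
\prod_jz_j^{(\Lambda_j,\lambda-\nu/2+\Lambda_j/2)/\kappa}.
\end{multline*}
Let $\mathcal U$ be the complement of the hyperplanes $t_a=0$, $t_a=z_j$,
and $t_a=t_b$ with $(\alpha_a,\alpha_b)\ne0$. For a twisted cycle
$\mathcal C$ in $\mathcal U$ put
\[
I(z,\lambda)=\int_{\mathcal C}\Phi(\lambda)\,W_S\,dt\ \in V[\nu].
\]
For horizontal families of cycles these are the hypergeometric solutions
of the trigonometric KZ equations \cite{SV}, normalized as in \cite{MV}.
If $\xi$ is a coweight, then $\Phi(\lambda+\kappa\xi)/\Phi(\lambda)$ is
single-valued in $t$, so the same cycle defines $I(z,\lambda+\kappa\xi)$.

For $x\in\g$ let $x[m]=\sum_jz_j^mx^{(j)}$, and for $\xi\in\h$ let
$z^\xi=\prod_jz_j^{\xi^{(j)}}$. The superscript $(j)$ indicates the tensor
factor. For a positive root $\beta$ and $m\in\ZZ$ define an operator on
$V[\nu]$ by
\begin{equation}\label{B}
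\BB^{\beta,m}=\sum_{k\ge0}
\frac{F_\beta[-m]^k\,E_\beta[m]^k}{k!\,(c-1)(c-2)\cdots(c-k)},\qquad
c=(\lambda-\tfrac\nu2,\beta^\vee)-\frac{2\kappa m}{(\beta,\beta)} .
\end{equation}
For $m=0$ this is the operator $\BB_V^\beta(\lambda)$ of \cite{TV}. In
general it is the affine translate
$z^\zeta\,\BB^\beta_V(\lambda-\kappa\zeta)\,z^{-\zeta}$, where
$(\zeta,\beta)=m$.

Choose $\theta_0$ in the fundamental alcove, so that
$0<(\theta_0,\beta)<1$ for all positive roots $\beta$. We require that
$(\theta_0,\gamma)\notin\ZZ$ for all $\gamma\ne0$ in the root lattice. Let
$\xi$ be a dominant coweight. Suppose the segment from $\theta_0$ to
$\theta_0-\xi$ meets the affine root hyperplanes $(\cdot,\beta_l)=m_l$,
$\beta_l>0$, in the order $l=1,\dots,N$. The dynamical operator is the
corresponding product of affine R-matrices,
\[
K_\xi(z,\lambda)=z^\xi\ \BB^{\beta_N,m_N}\cdots\BB^{\beta_1,m_1}.
\]
For a minuscule fundamental coweight $\xi=\omega_i^\vee$ all $m_l$ vanish,
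and $K_\xi=z^\xi\,\BB_{w_{[i]},V}(\lambda)$ in the notation of
\cite{TV,MV}.

\begin{theorem}\label{dynamical}
For every simple Lie algebra, every dominant coweight $\xi$ and every
twisted cycle,
\[
I(z,\lambda+\kappa\xi)=K_\xi(z,\lambda)\,I(z,\lambda)
\]
whenever the denominators in $K_\xi$ are nonzero.
\end{theorem}

We will deform $W_S$ by a parameter $\theta\in\h_\RR$. Shifting $\lambda$
amounts to translating $\theta$, and each root hyperplane crossed on the
way contributes one factor \eqref{B}.

\subsection{Twisted forms}
For $u\in\RR$ let $\sigma_u(t,s)=(t/s)^{\lfloor u\rfloor}/(t-s)$. Then
\begin{equation}\label{fay}
\sigma_u(t,z)\sigma_v(s,z)=
\sigma_{u+v}(t,z)\sigma_v(s,t)+\sigma_{u+v}(s,z)\sigma_u(t,s).
\end{equation}
Indeed, after division by
$(t/z)^{\lfloor u\rfloor}(s/z)^{\lfloor v\rfloor}$ this reads
\[
\frac1{(t-z)(s-z)}=\frac{(t/z)^\epsilon}{(t-z)(s-t)}
+\frac{(s/z)^\epsilon}{(s-z)(t-s)},\qquad \epsilon\in\{0,1\},
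\]
and both cases are immediate.

Write $\theta(B)=(\theta,\alpha_B)$. Let $Y$ be a tree on $R$ and one more
vertex, the root, which carries the variable $z$. For $a\in R$ let $a'$ be
its parent, and let $Y_a$ consist of $a$ and its descendants. Put
\[
\phi_Y^\theta(z)=\prod_{a\in R}\sigma_{\theta(Y_a)}(t_a,t_{a'}).
\]
We regard an ordering $w$ as a path starting at the root, so that
$\phi_w^0=\phi_w$. Define $\tO^\theta(z)$ and $W^\theta$ by using
$\phi^\theta_w$ in place of $\phi_w$.

\begin{lemma}\label{twist}
\begin{enumerate}
\item[(a)] $\phi_Y^\theta=\sum_w\phi_w^\theta$, summed over the orderings
in which each vertex is later than its parent. Hence there is a
$\CC$-linear map $\tau^\theta$ with $\tau^\theta\phi^0_Y=\phi^\theta_Y$
for all $Y$, and $\tO^\theta(z)$ is group-like.
\item[(b)] $\Omega^\theta(z)$ has no pole at $t_a=t_b$ if $[f_a,f_b]=0$.
\item[(c)] $\Phi(\lambda+\kappa\xi)W_S^\theta=
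z^\xi\,\Phi(\lambda)W_S^{\theta-\xi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a$ and $b$ have the same parent, then \eqref{fay} writes
$\phi_Y^\theta$ as the sum for two trees, in which $b$ is reattached to
$a$, or $a$ to $b$. This splits the orderings according to which of $a,b$
comes first. Depths increase, so the process ends with paths. The map
$\tau^\theta$ exists because the $\phi_w$ are linearly independent. Two
paths joined at the root give the group-like property.

(b) A pole occurs only if $a,b$ are consecutive in $w$. Exchanging them
changes the sign of the residue and does not change $f_w$.

(c) We have $\phi_w^{\theta-\xi}(z)=\phi_w^\theta(z)
\prod_a(z/t_a)^{(\xi,\alpha_a)}$. So both sides equal
$\Phi(\lambda)W_S^\theta\prod_jz_j^{(\xi,\Lambda_j)}
\prod_at_a^{-(\xi,\alpha_a)}$.
\end{proof}

\subsection{Crossing a wall}
We move $\theta$ along two paths: $\theta_0-s\xi$ with $s$ increasing from
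0 to 1, and $s\theta_0$ with $s$ decreasing from 1 to a small positive
number. By the choice of $\theta_0$, at any point $\theta$ of either path
the nonzero $\gamma\in Q_+$ with $(\theta,\gamma)\in\ZZ$ are proportional
to each other, and their values strictly decrease along the path. Let
$\theta^-$ be a point just after $\theta$. Then
$\lfloor\theta^-(B)\rfloor=\lceil\theta(B)\rceil-1$ for all nonempty
$B\subset S$. Just before $\theta$ the integer parts are the same as at
$\theta$.

\begin{lemma}\label{wall}
If no root takes an integer value at $\theta$, then
$W^{\theta^-}=W^\theta$. Suppose $(\theta,\beta)=m\in\ZZ$ for a positive
root $\beta$. Then there is a symmetric function $\eta$ of weight $\beta$,
with $\eta(B)$ regular on $\mathcal U$ and homogeneous of degree $m-|B|$
in the variables of $B$, such that
\begin{align}
W^{\theta^-}&=\exp(-\eta F_\beta[-m])*W^\theta,\label{jump}\\
E_\beta[m]\,W_R^\theta&=\frac2{(\beta,\beta)}\sum_{B\subset R}\eta(B)
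\Big(\sum_{a\in B}t_aD_a^{R\setminus B}\Big)W^\theta_{R\setminus B},
\label{raise}
\end{align}
where
\[
D_a^C=\sum_j\frac{(\alpha_a,\Lambda_j)}{t_a-z_j}
-\sum_{b\in C}\frac{(\alpha_a,\alpha_b)}{t_a-t_b}.
\]
\end{lemma}

\begin{proof}
\emph{The jump.} Expand $\phi_w^\theta-\phi_w^{\theta^-}$ as a telescoping
sum. Its $l$-th term has $\theta^-$ in the factors before the $l$-th and
$\theta$ in those after it. This term vanishes unless
$B=\{a_l,\dots,a_k\}$ has $\theta(B)\in\ZZ$. In that case the difference
of the $l$-th factors is $t_{a_l}^{\theta(B)-1}/t_{a_{l-1}}^{\theta(B)}$,
where $t_{a_0}=z$. The earlier factors multiply to
$(t_{a_{l-1}}/z)^{\theta(B)}\phi^{\theta^-}_{(a_1,\dots,a_{l-1})}(z)$.
Therefore
\[
\tO^\theta(z)=\tG(z)*\tO^{\theta^-}(z),
\]
where $\tG_\emptyset=1$, $\tG_B=0$ if $\theta(B)\notin\ZZ$, and otherwise
\begin{equation}\label{G}
\tG_B(z)=z^{-\theta(B)}\sum_{w=(a_1,a_2,\dots)}t_{a_1}^{\theta(B)-1}
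\phi^\theta_{(a_2,\dots)}(t_{a_1})\,\tf_w .
\end{equation}
The family $\tG$ is a ratio of group-like families. So $\log\tG$ is
Lie-valued, and it is supported on the sets with $\theta(B)\in\ZZ$. Its
image under $\pi$ vanishes unless $\alpha_B$ is a root. This proves the
first assertion.

Now let $(\theta,\beta)=m$ and $\alpha_B=\beta$. Roots are indivisible, so
no proper nonempty subset of $B$ has an integer value of $\theta$. Hence
$\tG_B=(\log\tG)_B\in\Lie(B)$. Define $\eta$ by
$z^mG_B(z)=\eta(B)F_\beta$. Then $G(z)=\exp(z^{-m}\eta F_\beta)$, which
gives \eqref{jump}. Homogeneity follows from \eqref{G}, and regularity
from \eqref{G} and Lemma \ref{twist}(b). If $T$ is a tree on $B$, rooted
at $a$ and oriented away from $a$, then Lemma \ref{twist}(a) gives
\begin{equation}\label{GT}
\la T,z^m\tG_B(z)\ra=t_a^{m-1}\phi_T^\theta(t_a).
\end{equation}
For $m=0$ and small $\theta$ the right side is $h_T^\theta$. Thus $\eta$
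is an affine version of the atom in Theorem \ref{convex}.

\emph{The untwisted action of $\n_+$.} It suffices to prove \eqref{raise}
for $n=1$, since the general case follows by summing over the tensor
factors. Write $z,\Lambda,v$ for $z_1,\Lambda_1,v_1$, and put
$D_B^C=\sum_{a\in B}D_a^C$. We claim that for every positive root $\gamma$
and $x\in\g_\gamma$,
\begin{equation}\label{rat}
x\,\Omega_R(z)v=\sum_{R=B\sqcup C,\ \alpha_B=\gamma}
(x,L_B)\,D_B^C\ \Omega_C(z)v .
\end{equation}
For $x=e_i$, commuting $x$ to the right in $f_wv$ removes a letter $f_a$
with the coefficient $(e_i,f_a)(\alpha_a,\Lambda-\sum_b\alpha_b)$, the sum
being over all $b$ earlier than $a$. So \eqref{rat} follows from
\eqref{insert}.

Suppose \eqref{rat} holds for $y$, and let $x=[e_i,y]$. For
$B=B'\sqcup\{a\}$ put $d=\sum_{b\in B'}(\alpha_a,\alpha_b)/(t_a-t_b)$. The
terms of $(e_iy-ye_i)\Omega_R(z)v$ in which $e_i$ removes $a$ and $y$
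removes $B'$ add up to $(e_i,f_a)(y,L_{B'})\,\Omega_C(z)v$ times
\[
(D_{B'}^C+d)D_a^C-(D_a^C-d)D_{B'}^C=d\,D_B^C .
\]
By Lemma \ref{L}(d),
\[
\sum_{a\in B}(e_i,f_a)\,d\,(y,L_{B'})=-(y,[e_i,L_B])=(x,L_B).
\]
This proves \eqref{rat} by induction on the height.

\emph{The twist.} Take $x=E_\beta$ in \eqref{rat}. By \eqref{adm} we can
write $(E_\beta,L_B)=\sum_Tc_T\omega_T$ with constants $c_T$. Lemma
\ref{L}(b) gives
\begin{equation}\label{cT}
\sum_Tc_T\la T,z^m\tG_B(z)\ra=\frac{2\eta(B)}{(\beta,\beta)} .
\end{equation}
The right side of \eqref{rat} is a combination, with constant vector
coefficients, of the functions $\omega_T\phi_w(z)/(t_a-t_b)$. Here $w$ is
an ordering of $C$, $a\in B$, and $b$ lies in $C$ or is the root. If $T$
is oriented away from $a$, this function is $\phi_Y^0$, where $Y$ is
obtained by attaching $T$ to $w$ by the edge $b\to a$. Attaching $T$
raises by $m$ the indices of all factors $\sigma$ between the root and
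$b$. By \eqref{GT}, $\tau^\theta$ therefore sends this function to
\[
\Big(\frac{t_b}z\Big)^m\phi_w^\theta(z)\,
\frac{(t_a/t_b)^m}{t_a-t_b}\,\phi_T^\theta(t_a)
=z^{-m}\,\la T,z^m\tG_B(z)\ra\,\frac{t_a}{t_a-t_b}\,\phi_w^\theta(z).
\]
The last expression is valid for every orientation of $T$, because
$\omega_T$ and the pairing change sign together. Applying $\tau^\theta$ to
\eqref{rat} and using \eqref{cT} gives \eqref{raise}.
\end{proof}

\subsection{The proof of Theorem \ref{dynamical}}
For $V$-valued rational functions regular on $\mathcal U$, write
$X\equiv X'$ if $\Phi(\lambda)X\,dt$ and $\Phi(\lambda)X'\,dt$ have the
same integral over $\mathcal C$. Let $(\theta,\beta)=m$ as in Lemma
\ref{wall}, and put
\[
X_k=(\eta^{*k}*W^\theta)_S=
\sum_{S=B_1\sqcup\dots\sqcup B_k\sqcup C}
\eta(B_1)\cdots\eta(B_k)\,W_C^\theta .
\]
Let $k\ge1$. Multiply each summand by $\Phi(\lambda)$ and apply
$\kappa\sum_{a\in B_k}\frac{\partial}{\partial t_a}\circ t_a$. By Stokes'
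theorem the result integrates to zero. We use the homogeneity of $\eta$
and the equality
\[
\sum_{\{a,b\}\subset B_k}(\alpha_a,\alpha_b)
=\frac{(\beta,\beta)}2-(\beta,\rho).
\]
They show that the operator multiplies the summand by
\[
\kappa m+\frac{(\beta,\beta)}2-(\beta,\lambda-\tfrac\nu2)
-\sum_{a\in B_k}t_aD_a^C
+\sum_{l<k}\ \sum_{a\in B_k,\ b\in B_l}
\frac{(\alpha_a,\alpha_b)\,t_a}{t_a-t_b}.
\]
The sum defining $X_k$ is invariant under exchanging $B_l$ and $B_k$, and
$t_a/(t_a-t_b)+t_b/(t_b-t_a)=1$. So after summation the last term may be
replaced by $(k-1)(\beta,\beta)/2$. By \eqref{raise}, the terms with
$D_a^C$ add up to $-\frac{(\beta,\beta)}2E_\beta[m]X_{k-1}$. With $c$ as
in \eqref{B}, we obtain
\[
(c-k)X_k\equiv-E_\beta[m]\,X_{k-1}.
\]
Now \eqref{jump} gives
\begin{equation}\label{cross}
W_S^{\theta^-}=\sum_k\frac{(-1)^k}{k!}F_\beta[-m]^kX_k
\equiv\BB^{\beta,m}\,W_S^\theta .
\end{equation}

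The path $s\theta_0$ stays in the fundamental alcove, and
$W^{s\theta_0}=W$ for small $s>0$. Hence $W^{\theta_0}=W$ by the first
assertion of Lemma \ref{wall}. Along the path $\theta_0-s\xi$, the same
assertion and \eqref{cross} give
\[
W_S^{\theta_0-\xi}\equiv
\BB^{\beta_N,m_N}\cdots\BB^{\beta_1,m_1}\,W_S .
\]
The theorem follows from Lemma \ref{twist}(c) with $\theta=\theta_0$.
\qed

\end{document}
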